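\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathrm F}

\title{Two-sided moment inequalities for matrix-valued\\ U-statistics of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
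We prove matching upper and lower bounds for the moments of the spectral norm of
generalized U-statistics of any order $m$ with values in the $d\times d$ matrices.
For $p\ge\max(2,\log d)$, the $L_p$ norm is determined, up to a factor $C^m$, by
subsamples of size $O(mp)$ and by the second moments of the kernels in the remaining
variables. For $2\le p<\log d$ the bounds differ by a further factor
$((\log d)/p)^{m/2}$, which we show to be optimal. The result implies the inequality
of Minsker and Wei for $m=2$. It also yields matrix Rosenthal and Bernstein inequalities
of every order, and estimates for random kernel matrices that are sharp up to absolute
constants.
\end{abstract}

\section{Introduction.}

U-statistics go back to Hoeffding \cite{Hoe}, and their moments are well understood in
the scalar case; see \cite{dlPG,GLZ,Ada}. Less is known when the kernels are matrices and
size is measured by the spectral norm. For sums of independent matrices, the standard
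tool is the matrix Rosenthal inequality \cite{CGT,JZ}. Minsker and Wei \cite{MW} extended
it to degenerate U-statistics of order $2$ and showed that each of their terms is
necessary. Their upper and lower bounds for the $L_p$ norm differ by a factor of order
$\max(p,\log d)^{3/2}$, where $d$ is the size of the matrices.

The purpose of this paper is to close this gap as far as possible, and to do so for every
order. We introduce a random variable $Z$ built from the data as follows: freeze a
subsample of size $O(m\max(p,\log d))$, measure the dependence on the other observations
by a norm that involves only second moments, and maximize over the subsample.
Theorem \ref{thm:main} shows that the $L_p$ norms of $Z$ and of the U-statistic agree up to
a factor $C^m$ when $p\ge\max(2,\log d)$. For smaller $p\ge2$ it gives the optimal factor
between them. The observations need not be identically distributed, and the kernels need
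not be bounded or degenerate. In the simplest case, a scalar Rademacher sum, the theorem
amounts to Hitczenko's formula \cite{Hit}, in which the $p$ largest coefficients are
separated from a Gaussian term. Lata{\l}a \cite{Lat} found two-sided bounds for all scalar
independent sums.

Most of the work on higher orders concerns matrix chaoses, that is, product kernels.
Iteration of the non-commutative Khintchine inequality goes back to Haagerup and Pisier
\cite{HP}. It was developed in \cite{TW} and by Bandeira, Lucca, Nizi\'c-Nikolac and van
Handel \cite{BLNvH}, who also iterated the Rosenthal and intrinsic freeness inequalities;
see \cite{RT} for another approach. The bounds of \cite{BLNvH} contain powers of
$\log(d+n)$, where $n$ is the sample size, and they are two-sided up to constants when
certain secondary parameters are small. For independent sums, Gaussian comparison theorems
with errors governed by the largest summand appear in \cite{BvH,Tro}. In general Banach
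spaces, the moment inequalities of Adamczak \cite{Ada} and the recent two-sided bounds for
chaoses of Zhao \cite{Zha} are stated in terms of expected norms, which they do not estimate.

We regard the random matrix as a multiplication operator acting on functions of low degree.
For Gaussian series this point of view was developed by Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. Our two main technical tools are
Lemma \ref{lem:weights}, which compares weighted sums of Hoeffding components with maxima
over subsamples, and Lemma \ref{lem:form}, which bounds the operator by a moment of the
U-statistic. The former adapts the random restriction method of Boolean Fourier analysis,
and the latter is proved by an induction modeled on Bonami's lemma; see \cite{OD} for both.

\section{Notation and background material.}

We write $\Hd$ for the self-adjoint $d\times d$ complex matrices and $\preceq$ for the
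semidefinite order. The spectral, Frobenius and Schatten norms are $\|\cdot\|$,
$\|\cdot\|_\F$ and $\|\cdot\|_{S_r}$. For a random matrix, vector or scalar $Y$, put
$\|Y\|_{L_p}=(\E\|Y\|^p)^{1/p}$. Let $[n]=\{1,\dots,n\}$, and for $t\in\mathbb R^n$ and
$K\subseteq[n]$ let $t_K=\prod_{i\in K}t_i$. The letters $\eps,\eps',\delta,\eta$ denote
independent Rademacher sequences. Absolute constants are denoted by $C$ and may change from
line to line. The symbol $\asymp$ means equality up to absolute constants, and $\asymp_m$
allows them to depend on $m$.

Section \ref{sec:background} fixes the setting and Section \ref{sec:main} states the results.
In Section \ref{sec:MW} we deduce the theorem of Minsker and Wei. All proofs are in
Section \ref{sec:proofs}.

\subsection{Background on U-statistics.}\label{sec:background}

Let $X=(X_1,\dots,X_n)$ have independent coordinates in a standard Borel space, and write
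$X_K=(X_i)_{i\in K}$. A function of $X_K$ is \emph{degenerate} if its expectation with respect
to each single $X_i$, $i\in K$, vanishes. Every square integrable function of $X$ has a unique
orthogonal decomposition $\psi=\sum_{S\subseteq[n]}\psi_S$ into degenerate functions of $X_S$,
the Hoeffding decomposition. A \emph{generalized U-statistic of order at most $m$} is a sum of
$\Hd$-valued functions of at most $m$ of the variables each. We always write it in its Hoeffding
decomposition,
\begin{equation}\label{eq:U}
U=\sum_{J\subseteq[n],\ |J|\le m}H_J(X_J).
\end{equation}
We call $U$ \emph{completely degenerate of order $m$} if only sets with $|J|=m$ occur. We call
it \emph{classical} if the $X_i$ are i.i.d.\ and $H_J$ is a symmetric function that depends on
$J$ only through $|J|$. Decoupled U-statistics are of the form \eqref{eq:U} with $mn$ variables.
Rectangular kernels reduce to self-adjoint ones by Hermitian dilation.

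For $I\subseteq[n]$ and $0\le k\le m$, set
\begin{equation}\label{eq:UIk}
U_{I,k}=\sum_{K\subseteq[n]\setminus I,\ |K|=k}\ \sum_{D\subseteq I}H_{D\cup K}(X_D,X_K),
\end{equation}
with $H_J=0$ for $|J|>m$. \emph{We fix $X_I$ and regard $U_{I,k}$ as a function of the other
variables.} It is then completely degenerate of order $k$; it is the $k$-th Hoeffding
component of $U$ given $X_I$. In particular, $U_{I,0}$ is the U-statistic of the subsample $X_I$.
Finally, if $F=\sum_KF_K$, we put $F|_V=\sum_{K\subseteq V}F_K$, regarded as a function of $X_V$,
and $F^\eps=\sum_K\eps_KF_K$.

\section{Main results.}\label{sec:main}

We first recall the result to be improved. Let the $X_i$ be i.i.d., and let
$U=\sum_{i\ne j}H_{ij}(X_i,X_j)$ with degenerate kernels satisfying
$H_{ij}(x,y)=H_{ji}(y,x)$. Let $X^{(1)},X^{(2)}$ be independent copies of $X$, and let $\E_2$ be
the expectation over $X^{(2)}$. Denote by $\widetilde G$ the block matrix with off-diagonal blocks
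$\widetilde H_{ij}=H_{ij}(X_i^{(1)},X_j^{(2)})$ and zero diagonal. Put
\[
\Lambda_1=\Big\|\max_i\Big\|\sum_{j\ne i}\widetilde H_{ij}^2\Big\|^{1/2}\Big\|_{L_p},\qquad
\Lambda_2=\Big\|\sum_{i\ne j}\E\widetilde H_{ij}^2\Big\|^{1/2},\qquad
\Lambda_3=\big\|\,\|\E_2\widetilde G\widetilde G^*\|^{1/2}\big\|_{L_p}.
\]
Theorem 3.1 and Lemma 3.4 of \cite{MW} show that for $p\ge2$ and $r\asymp\max(p,\log d)$,
\begin{equation}\label{eq:MW}
C^{-1}(\Lambda_1+\Lambda_2+\Lambda_3)\le\|U\|_{L_p}\le
C\big(r^{3/2}\Lambda_1+r\Lambda_2+r\Lambda_3\big).
\end{equation}

\subsection{Variance parameters.}

Let $F=\sum_{K\subseteq V,|K|=k}F_K$ be a square integrable, completely degenerate U-statistic in the
variables $X_V$. Let $\cL_j=\cL_j(V)$ be the Hilbert space of $\mathbb C^d$-valued square
integrable functions $\psi=\sum_{S\subseteq V,|S|=j}\psi_S$.

\begin{definition}\label{def:kappa}
For integers $a,b,\ell\ge0$ with $a+b=k$, define $G^\ell_{a,b}(F):\cL_{\ell+b}\to\cL_{\ell+a}$ by
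\begin{equation}\label{eq:G}
\langle\phi,G^\ell_{a,b}(F)\psi\rangle=\sum_{L,A,B}\E\big[\phi_{L\cup A}^*\,F_{A\cup B}\,\psi_{L\cup B}\big],
\end{equation}
where $L,A,B$ run over disjoint subsets of $V$ of sizes $\ell,a,b$. Put
\[
\kappa_s(F)=\max_{a+b=k}\ \max_{0\le\ell\le s}\|G^\ell_{a,b}(F)\|,\qquad \sigma(F)=\kappa_0(F).
\]
\end{definition}

In each term of \eqref{eq:G}, every variable occurs in exactly two factors. Hence the operator is
bounded, by the Cauchy--Schwarz inequality, and it depends only on the second-order structure of the
kernels. For $k=0$ we have $\kappa_s(F)=\|F\|$. For $k=1$, $\sigma(F)^2=\|\sum_i\E F_i^2\|$ is the usual
matrix variance. For a Rademacher chaos $F=\sum_KM_K\eps_K$, the operator $G^\ell_{a,b}(F)$ is
the block matrix with rows indexed by the $(\ell+a)$-sets $S$ and columns by the $(\ell+b)$-sets $T$.
Its $(S,T)$ block is $M_{S\triangle T}$ if $|S\triangle T|=k$, and zero otherwise. This is a Kikuchi
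matrix \cite{WEM} with matrix entries. The operators $G^0_{a,b}$ correspond to the flattenings used in
\cite{HP,BLNvH}, and $G^0_{1,1}$ is the matrix $G$ of \cite{MW}.

\subsection{Moment inequalities for U-statistics of arbitrary order.}

For $U$ as in \eqref{eq:U} and an integer $s\ge0$, define the random variable
\begin{equation}\label{eq:Z}
Z_s=Z_s(U)=\max_{|I|\le s}\ \max_{0\le k\le m}\ \kappa_s(U_{I,k}).
\end{equation}
The term indexed by $I$ is a function of $X_I$ alone. The following is our main result.

\begin{theorem}\label{thm:main}
Let $p\ge1$, let $U$ be a generalized U-statistic of order at most $m$ with kernels in
$L_{\max(p,2)}$, and let $r\ge p+2$ be an integer.
\begin{enumerate}
\item[(a)] If $r\ge\log d$, then $\|U\|_{L_p}\le C^m\|Z_{mr}\|_{L_p}$.
\item[(b)] If $p\ge2$, then $\|Z_{mr}\|_{L_p}\le C^m(r/p)^{m/2}\|U\|_{L_p}$.
\end{enumerate}
In particular, if $p\ge\max(2,\log d)$ and $r=\lceil p\rceil+2$, then
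\begin{equation}\label{eq:two}
C^{-m}\|Z_{mr}\|_{L_p}\le\|U\|_{L_p}\le C^m\|Z_{mr}\|_{L_p}.
\end{equation}
\end{theorem}
\begin{proof}
See Sections \ref{sec:upper} and \ref{sec:lower}.
\end{proof}

For a completely degenerate U-statistic of order $2$, \eqref{eq:two} reads
\[
\|U\|_{L_p}\asymp\kappa_{2r}(U)
+\Big\|\max_{|I|\le2r}\kappa_{2r}\Big(\sum_{j\notin I}\sum_{i\in I}H_{\{i,j\}}(X_i,\cdot)\Big)\Big\|_{L_p}
+\Big\|\max_{|I|\le2r}\Big\|\sum_{J\subseteq I}H_J(X_J)\Big\|\Big\|_{L_p}.
\]
No factor depending on $p$, $d$ or $n$ is left between the two sides. It is natural to ask whether
\eqref{eq:two} extends to $p\ll\log d$, perhaps with another subsample size. It does not.

\begin{example}\label{ex:sharp}
Let $n=\lfloor\log_2d\rfloor\ge2m$ and $2\le p\le\log d$. Let $X_i=(\eps_{i1},\dots,\eps_{id})$ consist
of independent signs, put $f_j=\sum_{|J|=m}\prod_{i\in J}\eps_{ij}$, and consider
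\[
U=f_1\Id,\qquad U'=\mathrm{diag}(f_1,\dots,f_d).
\]
For every $s\ge1$, we have $Z_s(U)\asymp_mZ_s(U')\asymp_m(n\min(s,n))^{m/2}$ almost surely. However,
\[
\|U\|_{L_p}\le(pn)^{m/2},\qquad\|U'\|_{L_p}\asymp_mn^m.
\]
Thus, for $r\asymp\log d$, part (a) is attained by $U'$ and part (b) is attained by $U$, up to constants
depending on $m$. Moreover, the orders of magnitude of all the $Z_s$ together cannot determine the $L_p$
norm to within less than a factor of order $((\log d)/p)^{m/2}$. See Section \ref{sec:examples} for
the calculations.
\end{example}

Crude estimates of $Z_{mr}$ give a Rosenthal inequality of order $m$ with explicit parameters. The
sample size does not enter its coefficients.

\begin{corollary}\label{cor:ros}
Let $U$ be completely degenerate of order $m$, with kernels as in Theorem \ref{thm:main}, and put
$b_k=\max_{|D|=m-k}\sigma(U_{D,k})$. Then for $p\ge1$,
\[
\|U\|_{L_p}\le C^m\sum_{k=0}^m(p+\log d)^{m-k/2}\,\|b_k\|_{L_p},
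\]
and $\|b_k\|_{L_p}\le C^m\|U\|_{L_p}$ for every $k$ if $p\ge2$. If $b_k\le\beta_k$ almost surely for
constants $\beta_k$, then for $t\ge1$,
\[
\Pr\Big(\|U\|>C^m\sum_{k=0}^m(t+\log d)^{m-k/2}\beta_k\Big)\le e^{-t}.
\]
\end{corollary}
\begin{proof}
See Section \ref{sec:ros}.
\end{proof}

Here $b_m=\sigma(U)$ is deterministic and $b_0=\max_J\|H_J(X_J)\|$.

\subsection{Gaussian chaos and kernel matrices.}

Finer estimates of $\kappa_s$ come from a Gaussian model. Choose a real orthonormal basis
$(\xi_{i\alpha})_\alpha$ of the centered square integrable functions of $X_i$. Expand a completely
degenerate $F$ in the products $\prod_{i\in K}\xi_{i\alpha_i}(X_i)$, and let $F^g$ be obtained by
replacing the $\xi_{i\alpha}(X_i)$ with independent standard Gaussian variables $g_{i\alpha}$.

\begin{proposition}\label{prop:gauss}
Let $F$ be completely degenerate of order $k\le m$ in the variables $X_V$, and let $r\ge2$ be an
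integer. Then $\kappa_{mr}(F)\le C^m\|F^g\|_{L_r}$. If $F$ is classical, $|V|\ge mr$ and $r\ge\log d$,
then also $\|F^g\|_{L_r}\le C^m\kappa_{mr}(F)$.
\end{proposition}
\begin{proof}
See Section \ref{sec:gauss}.
\end{proof}

Consequently, part (a) of Theorem \ref{thm:main} remains true if $\kappa_{mr}(U_{I,k})$ is replaced by
$(\E_g\|U^g_{I,k}\|^r)^{1/r}$. So does part (b), if $U$ is classical, $n\ge2mr$ and $r\ge\log d$. Any
bound for Gaussian chaos therefore gives a bound for U-statistics. In the next example this determines
the norm up to absolute constants, even for $p=2$.

\begin{example}\label{ex:kernel}
Let $X_1,\dots,X_n,Y$ be i.i.d., let $2\le p\le n$, and let $h\in L_p$ be a real, symmetric, degenerate
kernel with integral operator $\mathcal T$. Consider the $n\times n$ matrix $U$ with off-diagonal entries
$h(X_i,X_j)$ and zero diagonal. Let $U_{I\times I}$ be its principal submatrices, and put
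$R_I=(\E_Y[h(X_i,Y)h(X_j,Y)])_{i,j\in I}$. With $r=\lceil\max(p+2,\log n)\rceil$,
\begin{equation}\label{eq:kernel}
\|U\|_{L_p}\asymp n\|\mathcal T\|+\sqrt n\,\Big\|\max_{|I|\le2r}\|R_I\|^{1/2}\Big\|_{L_p}
+\Big\|\max_{|I|\le2r}\|U_{I\times I}\|\Big\|_{L_p}.
\end{equation}
So for $p=2$ only submatrices of logarithmic size have to be examined. Kaushik, Romberg and Muthukumar
\cite{KRM} bound $\E\|U\|$ from above and below in terms of $R_{[n]}$, with logarithmic factors in the
upper bound. We prove \eqref{eq:kernel} in Section \ref{sec:examples}.
\end{example}

\section{The inequality of Minsker and Wei.}\label{sec:MW}

Up to an absolute constant, the bound in Theorem \ref{thm:main}(a) never exceeds the upper bound in
\eqref{eq:MW}.

\begin{proposition}\label{prop:MW}
In the setting of \eqref{eq:MW}, for all $p\ge2$ and all integers $r\ge1$,
\[
\|Z_{2r}\|_{L_p}\le C\big(r^{3/2}\Lambda_1+r\,\sigma(U)\big),\qquad\sigma(U)\le2(\Lambda_2+\Lambda_3).
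\]
\end{proposition}
\begin{proof}
See Section \ref{sec:MWproof}.
\end{proof}

For $m=2$ and $p\ge2$, the gap between the upper and the lower bound thus drops from
$\max(p,\log d)^{3/2}$ to $\max(1,(\log d)/p)$. The upper bound itself can drop by an unbounded factor.
In Example \ref{ex:kernel} with $p=2$, random signs $X_i$ and $h(x,y)=xy$, we have $\|U\|=n-1$ and
\eqref{eq:kernel} is of order $n$, whereas $r\Lambda_3$ is of order $n\log n$. The price is that $Z_{mr}$
is harder to evaluate than the parameters in \eqref{eq:MW} or in Corollary \ref{cor:ros}.

\section{Proofs.}\label{sec:proofs}

\subsection{Tools from probability theory and linear algebra.}

We use two inequalities from \cite{dlPG}. The first is the Bonami--Borell inequality
\cite[Theorem 3.2.2]{dlPG}: if $f=\sum_{|D|=c}\eps_Dx_D$ has coefficients in a Banach space and
$1<p\le r<\infty$, then
\begin{equation}\label{eq:bonami}
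\|f\|_{L_r}\le\Big(\frac{r-1}{p-1}\Big)^{c/2}\|f\|_{L_p}.
\end{equation}
The second is decoupling \cite[Theorem 3.1.1]{dlPG}, needed only for Proposition \ref{prop:MW}: for
Banach space valued kernels $f_{ij}$ and $q\ge1$,
\begin{equation}\label{eq:dec}
\Big\|\sum_{i\ne j}f_{ij}(X_i,X_j)\Big\|_{L_q}\le C\Big\|\sum_{i\ne j}f_{ij}(X_i^{(1)},X_j^{(2)})\Big\|_{L_q}.
\end{equation}

\begin{lemma}\label{lem:poly}
If $P(t)=\sum_{j=0}^ma_jt^j$ has coefficients in a seminormed space, then
$\sum_j\|a_j\|\le(4e)^m\max_{0\le t\le1}\|P(t)\|$.
\end{lemma}
\begin{proof}
Interpolate at the points $i/m$, $0\le i\le m$. The absolute values of the coefficients of the $i$-th
Lagrange polynomial sum to at most $2^mm^m/(i!(m-i)!)$. These numbers add up to $4^mm^m/m!\le(4e)^m$.
\end{proof}

\begin{lemma}\label{lem:kappa}
On completely degenerate U-statistics of order $k\le m$, $\kappa_s$ is a seminorm, and
$\kappa_s(F|_{V'})\le\kappa_s(F)$ for $V'\subseteq V$. Moreover, for $\ell\ge s\ge0$ and $r\ge1$,
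\begin{equation}\label{eq:growth}
\kappa_\ell(F)\le\Big(\frac{\ell+1}{s+1}\Big)^{k/2}\kappa_s(F),\qquad
\kappa_{mr}(F)\le e^m(2r)^{k/2}\sigma(F).
\end{equation}
\end{lemma}
\begin{proof}
The operator $G^\ell_{a,b}(F)$ is linear in $F$, and $G^\ell_{a,b}(F|_{V'})$ is a compression of it.
This gives the first two claims. Now let $\ell\ge1$. For fixed $X_i$, the function
$\phi^i=\sum_{S\ni i}\phi_S$ lies in $\cL_{\ell+a-1}(V\setminus\{i\})$. Singling out one element of $L$
in \eqref{eq:G}, we get
\[
\ell\,\langle\phi,G^\ell_{a,b}(F)\psi\rangle=
\sum_{i\in V}\E_{X_i}\big\langle\phi^i,G^{\ell-1}_{a,b}(F|_{V\setminus\{i\}})\psi^i\big\rangle.
\]
Since $\sum_i\|\phi^i\|_{L_2}^2=(\ell+a)\|\phi\|_{L_2}^2$, and similarly for $\psi$, it follows that
\[
\|G^\ell_{a,b}(F)\|^2\le(1+a/\ell)(1+b/\ell)\,\|G^{\ell-1}_{a,b}(F)\|^2.
\]
The factor is at most $(1+1/\ell)^k$, which gives the first inequality in \eqref{eq:growth}. For the
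second, note that $\prod_{\ell=1}^{mr}(1+a/\ell)=\binom{mr+a}{a}\le(2mr)^a/a!\le e^m(2r)^a$.
\end{proof}

From now on $X'$ is an independent copy of $X$. For $\delta\in\{\pm1\}^n$, let $X^\delta_i=X_i$ if
$\delta_i=1$ and $X_i^\delta=X_i'$ otherwise. The next lemma is the key to the upper bound.

\begin{lemma}\label{lem:weights}
Let $\psi=\sum_S\psi_S$ be a square integrable function of $X$ with values in a Hilbert space. For each
$I\subseteq[n]$ let $w_I\ge0$ be a function of $X_I$, and put $W=\max_I\max_\delta w_I(X_I^\delta)$. Then
\[
\sum_{I\subseteq S\subseteq[n]}2^{-|S|}\,\E\big[w_I\|\psi_S\|^2\big]\le\E\big[W\|\psi\|^2\big].
\]
\end{lemma}
\begin{proof}
For a function $f$ of $X_i$, put $\Delta_if=(f(X_i)-f(X_i'))/2$ and $\mu_if=(f(X_i)+f(X_i'))/2$. Let
$\Delta_I,\mu_I$ be the products of these operators over $i\in I$. We first claim that for centered $f$
and $w\ge0$,
\begin{equation}\label{eq:onesite}
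\E\big[\max(w(X_i),w(X_i'))\,\|\Delta_if\|^2\big]\ge\tfrac12\,\E\big[w\|f\|^2\big].
\end{equation}
By integrating over level sets, we may assume that $w$ is the indicator of the complement of a set $E$.
The left-hand side then equals
\[
\tfrac12\E\|f\|^2-\tfrac12\Pr(X_i\in E)\,\E\big[1_E\|f\|^2\big]+\tfrac12\big\|\E[1_Ef]\big\|^2
\ge\tfrac12\E\big[(1-1_E)\|f\|^2\big],
\]
as claimed. Let $w_I^*=\max_\delta w_I(X_I^\delta)$. We apply \eqref{eq:onesite} to the coordinates in $I$
one at a time, with all other variables fixed. This gives
\begin{equation}\label{eq:tensor}
\E\big[w_I^*\|\Delta_I\psi_S\|^2\big]\ge2^{-|I|}\,\E\big[w_I\|\psi_S\|^2\big],\qquad I\subseteq S.
\end{equation}
Next, $\psi(X^\delta)=\sum_I\delta_I\sum_{S\supseteq I}\Delta_I\mu_{S\setminus I}\psi_S$. The variable $W$
is unchanged when any $X_i$ is exchanged with $X_i'$. By Parseval's identity in $\delta$,
\[
\E\big[W\|\psi\|^2\big]=\E\big[W\,\E_\delta\|\psi(X^\delta)\|^2\big]
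\ge\sum_I\E\Big[w_I^*\Big\|\sum_{S\supseteq I}\Delta_I\mu_{S\setminus I}\psi_S\Big\|^2\Big].
\]
Given $(X_I,X_I')$, the terms of the inner sum are orthogonal, and each operator $\mu_i$ halves the
second moment. So the right-hand side equals
$\sum_{I\subseteq S}2^{-|S\setminus I|}\E[w_I^*\|\Delta_I\psi_S\|^2]$, and \eqref{eq:tensor} completes the
proof.
\end{proof}

For the lower bound, let $F=\sum_{K\subseteq[n]}F_K$ be any square integrable $\Hd$-valued function. On
$\mathbb C^d$-valued square integrable functions, define a Hermitian form and a Hilbert norm by
\[
Q_F(\phi,\psi)=\sum_{S,T\subseteq[n]}2^{-|S\triangle T|}\,\E\big[\phi_S^*F_{S\triangle T}\psi_T\big],\qquad
|\psi|^2=\sum_S4^{|S|}\|\psi_S\|_{L_2}^2,
\]
and write $Q_F(\psi)=Q_F(\psi,\psi)$.

\begin{lemma}\label{lem:form}
If $F^\eps\preceq h\,\Id$ almost surely for a function $h=h(X,\eps)\ge0$, then
$Q_F(\psi)\le\|h\|_{L_2}|\psi|^2$ for all $\psi$.
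\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Write $x=X_n$ and $\epsilon=\eps_n$. In this proof,
$\E$ is the expectation over $(x,\epsilon)$. Decompose $F=F^0+F^x$ and $\psi=v+w$, where $F^0$ and $v$
collect the components that do not involve $X_n$. For fixed $x$, we view $F^x$ and $w=w_x$ as functions
of the first $n-1$ variables. Then
\begin{equation}\label{eq:split}
Q_F(\psi)=Q_{F^0}(v)+\E\,Q_{F^0}(w)+\E\operatorname{Re}Q_{F^x}(v,w),\qquad|\psi|^2=|v|^2+4\tau,
\end{equation}
where $\tau=\E|w|^2$. By homogeneity, assume that $|v|^2+\tau=1$.

Let $\bar h(x,\epsilon)$ be the $L_2$ norm of $h$ in the other variables. The induction hypothesis,
applied to $F^0+\epsilon F^x$, shows that for almost every $(x,\epsilon)$ and every $z$,
\begin{equation}\label{eq:IH}
Q_{F^0}(z)+\epsilon\,Q_{F^x}(z)\le\bar h(x,\epsilon)|z|^2.
\end{equation}
Averaging with $z$ fixed gives $Q_{F^0}(z)\le\|h\|_{L_2}|z|^2$.

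We now let $z$ depend on $(x,\epsilon)$. Put $y=|w_x|$ and $\bar y=\max(y,1)$, so that $1\le\E\bar y\le2$. Set
\[
\alpha=\frac{\bar y}{\E\bar y},\qquad\beta=\frac1{4\alpha}\le\frac1{2\bar y},\qquad
z=\sqrt\alpha\,v+\epsilon\sqrt\beta\,w.
\]
Since $\E\alpha=1$ and $2\sqrt{\alpha\beta}=1$, \eqref{eq:split} can be rewritten as
\[
Q_F(\psi)=\E\big[Q_{F^0}(z)+\epsilon\,Q_{F^x}(z)\big]+\E\big[(1-\beta)Q_{F^0}(w)\big].
\]
As $0\le\beta\le1$, \eqref{eq:IH} and the Cauchy--Schwarz inequality give
$Q_F(\psi)\le\|h\|_{L_2}\big((\E|z|^4)^{1/2}+\tau\big)$.
Now $|z|^2=\alpha|v|^2+\beta y^2+\epsilon\operatorname{Re}(v,w)$, where $(\cdot,\cdot)$ is the inner product
of the norm $|\cdot|$. Using $|v|\le1$ and $\alpha\le\bar y$, and treating $y\le1$ and $y>1$ separately, we find
\[
\E_\epsilon|z|^4\le\big(\bar y+\tfrac12\min(y,y^2)\big)^2+y^2\le1+\tfrac94y^2+y^2\le1+4y^2.
\]
Hence $(\E|z|^4)^{1/2}\le1+2\tau$, and $Q_F(\psi)\le\|h\|_{L_2}(1+3\tau)=\|h\|_{L_2}|\psi|^2$.
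\end{proof}

\begin{lemma}\label{lem:kappamoment}
If $F$ is completely degenerate of order $k\le m$, $r$ is an integer and $2\le p\le r$, then
$\kappa_{mr}(F)\le C^m(r/p)^{k/2}\|F^\eps\|_{L_p}$.
\end{lemma}
\begin{proof}
We may assume that $0<N:=\|F^\eps\|_{L_p}<\infty$. Put $s=m\lfloor p\rfloor$, $t=16^{(s+k)/p}N$ and
$h=(\|F^\eps\|-t)_+$. Since $p\ge2$, we have $h^2\le t^{2-p}\|F^\eps\|^p$, and so
$\|h\|_{L_2}\le t(N/t)^{p/2}=4^{-(s+k)}t$. Apply Lemma \ref{lem:form} to $\pm F-t\,\Id$. For
$\psi\in\bigoplus_{j\le s+k}\cL_j$ with $\|\psi\|_{L_2}=1$, it gives $\pm Q_F(\psi)-t\le t$. Thus $Q_F$ has
norm at most $2t$ on this space. For $\ell\le s$, the operator $2^{-k}G^\ell_{a,b}(F)$ is one of its blocks.
Therefore $\kappa_s(F)\le2^{k+1}t\le C^mN$. It remains to apply \eqref{eq:growth}, noting that
$(mr+1)/(s+1)\le2r/p$.
\end{proof}

The last tool is a symmetrization inequality. For $U$ as in \eqref{eq:U} and $s,t\in\mathbb R^n$, let
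\[
P_{c,k}(s,t)=\sum_{|D|=c,\ |K|=k,\ D\cap K=\emptyset}s_Dt_K\,H_{D\cup K}(X_D,X'_K).
\]

\begin{lemma}\label{lem:sym}
For $p\ge1$, $c+k\le m$ and $s,t\in[-1,1]^n$, we have $\|P_{c,k}(s,t)\|_{L_p}\le C^m\|U\|_{L_p}$.
\end{lemma}
\begin{proof}
Put $P=\sum_{c,k}P_{c,k}$, and first let $s,t\in[0,1/2]^n$. Independently for each $i$, let $Y_i$ be $X_i$
with probability $s_i$, $X_i'$ with probability $t_i$, and a fresh copy of $X_i$ otherwise. Then $Y$ has the
law of $X$, and $\E[U(Y)\mid X,X']=P(s,t)$ by degeneracy. Hence $\|P(s,t)\|_{L_p}\le\|U\|_{L_p}$.

For $\omega=(s,t)\in[-1,1]^{2n}$, let $\omega_0=(\frac14,\dots,\frac14)$. The polynomial
$z\mapsto P(\omega_0+z(\omega-\omega_0)/5)$ has degree at most $m$, and for $z\in[0,1]$ its $L_p$ norm is at most
$\|U\|_{L_p}$. Evaluating it at $z=5$ and using Lemma \ref{lem:poly}, we obtain
$\|P(s,t)\|_{L_p}\le C^m\|U\|_{L_p}$. Two more applications of Lemma \ref{lem:poly} extract $P_{c,k}(s,t)$
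as the coefficient of $z_1^cz_2^k$ in $P(z_1s,z_2t)$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:main}.}

\subsubsection{Proof of Theorem \ref{thm:main}(a).}\label{sec:upper}

\emph{Step 1: reductions.} Write $U=\sum_{j=0}^mU^{(j)}$, where $U^{(j)}$ is completely degenerate of order
$j$. Fix $I$ with $|I|\le mr$, and let $I'$ retain each element of $I$ independently with probability $t$.
By \eqref{eq:UIk},
\[
\E_{I'}\big[U_{I',k}|_{[n]\setminus I}\big]=\sum_{j\ge k}t^{j-k}\,U^{(j)}_{I,k}.
\]
By Lemma \ref{lem:kappa}, the seminorm $\kappa_{mr}$ of the left-hand side is at most $Z_{mr}(U)$. Hence
Lemma \ref{lem:poly} gives $Z_{jr}(U^{(j)})\le Z_{mr}(U^{(j)})\le C^mZ_{mr}(U)$. Also
$\|U^{(0)}\|\le Z_{mr}(U)$. It is therefore enough to treat a nonzero $U$ that is completely degenerate of
order $m\ge1$, with $\|Z_{mr}\|_{L_p}<\infty$.

Replacing $U$ by $U\oplus(-U)$ changes neither $\|U\|$ nor $Z_{mr}$. After this replacement, the positive part
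$U_+$ has rank at most $d$ and $\|U_+\|=\|U\|$.

\medskip\noindent
\emph{Step 2: test functions.} Put $u=\|U_+\|_{S_r}\ge\|U\|$ and $\rho=(U_+/u)^r$, with $\rho=0$ when $u=0$.
Then $\tr\rho\le1$. With the convention $u^0=1$, define
\[
\phi=u^{(p-1)/2}\rho^{1/2-1/r},\qquad\psi=u^{(p-1)/2}\rho^{1/2}.
\]
Since $\tr\rho^{1-2/r}\le d^{2/r}\le e^2$,
\begin{equation}\label{eq:size}
\|\phi\|_\F^2\le e^2u^{p-1},\qquad\|\psi\|_\F^2\le u^{p-1}.
\end{equation}
This is the only place where the dimension enters. By \eqref{eq:size} and H\"older's inequality, the expectations
of triple products below are finite.

Let $\theta=e^{-1/r}$. Obtain $\tilde X$ from $X$ by keeping each coordinate with probability $\theta$ and
resampling it otherwise. A tilde indicates evaluation at $\tilde X$. The pair $(X,\tilde X)$ is exchangeable,
$\E[U\mid\tilde X]=\theta^m\tilde U$, and $\E[\tilde\psi\mid X]=\sum_T\theta^{|T|}\psi_T$. We claim that
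\begin{equation}\label{eq:test}
\Theta:=\E\tr(\phi\,U\tilde\psi)\ge e^{-m/2}\,\E u^p.
\end{equation}
Put $\zeta=\tr(\rho^{1/2}\tilde\rho^{1/2})$. Since $\phi U=u^{(p+1)/2}\rho^{1/2}$, we have
$\Theta=\E[u^{(p+1)/2}\tilde u^{(p-1)/2}\zeta]$. Let $(\lambda_i,v_i)$ and $(\tilde\lambda_j,\tilde v_j)$ be the
eigenvalues and orthonormal eigenvectors of $\rho$ and $\tilde\rho$. The weights
$|v_i^*\tilde v_j|^2$ are doubly stochastic, so H\"older's inequality gives
\[
\tr(\rho^{1/r}\tilde\rho^{1-1/r})
=\sum_{i,j}|v_i^*\tilde v_j|^2(\lambda_i\tilde\lambda_j)^{1/r}\tilde\lambda_j^{1-2/r}\le\zeta^{2/r}.
\]
We also have $\tr(U\rho^{1-1/r})=u$ and $U\preceq u\rho^{1/r}$. Therefore
\begin{align*}
\theta^m\E u^p&=\E\big[\tilde u^{p-1}\tr(U\tilde\rho^{1-1/r})\big]\le\E\big[u\,\tilde u^{p-1}\zeta^{2/r}\big]\\
&=\E\Big[\big(u^{(p+1)/2}\tilde u^{(p-1)/2}\zeta\big)^{2/r}\,u^{1-(p+1)/r}\,\tilde u^{(p-1)(1-1/r)}\Big]
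\le\Theta^{2/r}(\E u^p)^{1-2/r}.
\end{align*}
The last step is H\"older's inequality. It applies because $r\ge p+1$ and the last two exponents add up to
$p(1-2/r)$. As $\theta^{mr/2}=e^{-m/2}$, this proves \eqref{eq:test}.

\medskip\noindent
\emph{Step 3: expansion.} We have $\Theta=\sum_{S,T,J}\theta^{|T|}\E\tr(\phi_S^*H_J\psi_T)$. A term vanishes if
some index belongs to exactly one of $S,T,J$. In the other terms, $J=D\cup A\cup B$, where $A=S\setminus T$,
$B=T\setminus S$ and $D\subseteq S\cap T$. There are $2^{|S\cap T|-|D|}$ sets $I$ with
$D\subseteq I\subseteq S\cap T$. We distribute the term equally among them and put $L=(S\cap T)\setminus I$.
Since $|D|=m-|A|-|B|$, this gives
\[
\Theta=\sum_{a+b\le m}2^{m-a-b}\sum_{I,\ell}2^{-|I|-\ell}\theta^{|I|+\ell+b}\sum_{L,A,B}
\E\tr\Big(\phi^*_{I\cup L\cup A}\Big(\sum_{D\subseteq I}H_{D\cup A\cup B}\Big)\psi_{I\cup L\cup B}\Big),
\]
where $L,A,B$ are disjoint subsets of $[n]\setminus I$ of sizes $\ell,a,b$. Define
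\[
\psi^{I,j}=2^{-(|I|+j)/2}\sum_{S\supseteq I,\ |S|=|I|+j}\psi_S,
\]
and define $\phi^{I,j}$ in the same way. For fixed $X_I$, the columns of these matrices belong to
$\cL_j([n]\setminus I)$. Letting the operators of Definition \ref{def:kappa} act column by column, we obtain
\[
\Theta=\sum_{a+b\le m}2^{m-(a+b)/2}\sum_{I,\ell}\theta^{|I|+\ell+b}\,
\E_{X_I}\big\langle\phi^{I,\ell+a},G^\ell_{a,b}(U_{I,a+b})\psi^{I,\ell+b}\big\rangle.
\]
Put $w_I=\theta^{|I|}\max_k\kappa_{mr}(U_{I,k})$. By \eqref{eq:growth} and
$(1+\ell/(mr))^m\le\theta^{-\ell}$, we have $\theta^{|I|+\ell}\|G^\ell_{a,b}(U_{I,a+b})\|\le w_I$ for all $\ell$.
Moreover,
\[
\sum_{I,j}\E\big[w_I\|\psi^{I,j}\|_\F^2\big]=\sum_{I\subseteq S}2^{-|S|}\E\big[w_I\|\psi_S\|_\F^2\big]
\le\E\big[W\|\psi\|_\F^2\big]
\]
by conditional orthogonality and Lemma \ref{lem:weights}, and the same holds for $\phi$. Now use the
Cauchy--Schwarz inequality, the bound $\sum_{a,b\ge0}2^{-(a+b)/2}<12$, and \eqref{eq:size}:
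\[
\Theta\le12e\,2^m\,\E[Wu^{p-1}]\le12e\,2^m\|W\|_{L_p}\|u\|_{L_p}^{p-1}.
\]
Together with \eqref{eq:test}, this yields
\begin{equation}\label{eq:almost}
\|U\|_{L_p}\le\|u\|_{L_p}\le12e\,(2\sqrt e)^m\|W\|_{L_p}.
\end{equation}

\medskip\noindent
\emph{Step 4: the bound for $W$.} Fix $X,X',I,\delta$ and $k$, and put $c=m-k$. We may assume that $|I|\ge c$,
since otherwise $U_{I,k}=0$. Let $I_0$ be a uniformly random subset of $I$ of size $s=\min(|I|,mr)$. Let $\eta$
be an independent Rademacher sequence, and put $I'=\{i\in I_0:\eta_i=\delta_i\}$. Every $c$-element subset of $I$
is contained in $I'$ with the same probability $\gamma$, and
\[
\gamma=2^{-c}\binom sc\Big/\binom{|I|}c\ge(2e)^{-m}\Big(1+\frac{|I|}{mr}\Big)^{-m}\ge(2e)^{-m}\theta^{|I|}.
\]
Here we used $\binom sc\ge(s/c)^c$ and $\binom{|I|}c\le(e|I|/c)^c$ for $c\ge1$. Since $X^\eta_{I'}=X^\delta_{I'}$,
\[
\gamma\,U_{I,k}(X_I^\delta,\cdot)=\E_{I_0,\eta}\big[U_{I',k}(X_{I'}^\eta,\cdot)|_{[n]\setminus I}\big].
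\]
As $|I'|\le mr$, Lemma \ref{lem:kappa} gives $w_I(X_I^\delta)\le(2e)^m\E_\eta Z_{mr}(X^\eta)$. The right-hand
side depends on neither $I$ nor $\delta$, and each $X^\eta$ has the law of $X$. Hence
$\|W\|_{L_p}\le(2e)^m\|Z_{mr}\|_{L_p}$. By \eqref{eq:almost}, we conclude that
$\|U\|_{L_p}\le33\cdot18^m\|Z_{mr}\|_{L_p}$ in the completely degenerate case. \qed

\subsubsection{Proof of Theorem \ref{thm:main}(b).}\label{sec:lower}

Fix $X$, and let $N(\cdot)$ denote the $L_p$ norm with respect to $(X',\eps')$. Let $|I|\le mr$, and let
$\mathbf 1_I$ be the indicator vector of $I$. If $U_{I,k}$ is evaluated at $X'$ and symmetrized with $\eps'$, it
becomes $\sum_cP_{c,k}(\mathbf 1_I,\eps'\mathbf 1_{[n]\setminus I})$. So Lemma \ref{lem:kappamoment} gives
\[
\kappa_{mr}(U_{I,k})\le C^m(r/p)^{k/2}\sum_{c\le m-k}N\big(P_{c,k}(\mathbf 1_I,\eps'\mathbf 1_{[n]\setminus I})\big).
\]
The argument of $N$ is obtained from $P_{c,k}(\eps,\eps')$ by setting $\eps_i=1$ for $i\in I$ and then averaging over
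$(\eps_i)_{i\notin I}$ and $(\eps_i')_{i\in I}$. The event that $\eps_i=1$ for all $i\in I$ has probability at
least $2^{-mr}$. By Jensen's inequality and \eqref{eq:bonami}, applied in the Banach space with norm $N$,
\begin{align*}
N\big(P_{c,k}(\mathbf 1_I,\eps'\mathbf 1_{[n]\setminus I})\big)
&\le2^m\big(\E_\eps N(P_{c,k}(\eps,\eps'))^r\big)^{1/r}\\
&\le2^m(2r/p)^{c/2}\big(\E_\eps N(P_{c,k}(\eps,\eps'))^p\big)^{1/p}.
\end{align*}
This bound does not depend on $I$. We maximize over $I$ and $k$, and take the $L_p$ norm in $X$:
\[
\|Z_{mr}\|_{L_p}\le C^m(r/p)^{m/2}\sum_{c+k\le m}\|P_{c,k}(\eps,\eps')\|_{L_p}.
\]
Lemma \ref{lem:sym}, applied for fixed $\eps$ and $\eps'$, finishes the proof. \qed

\subsubsection{Proof of Corollary \ref{cor:ros}.}\label{sec:ros}

For $|I|\le mr$, the statistic $U_{I,k}$ is the sum of $U_{D,k}|_{[n]\setminus I}$ over the subsets
$D\subseteq I$ of size $m-k$. There are at most $\binom{mr}{m-k}\le e^mr^{m-k}$ of them. By Lemma \ref{lem:kappa},
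\begin{equation}\label{eq:crude}
\kappa_{mr}(U_{I,k})\le C^mr^{m-k/2}b_k.
\end{equation}
The upper bound follows from Theorem \ref{thm:main}(a) with $r=\lceil\max(p+2,\log d)\rceil$. The lower bound follows
from $b_k\le Z_{mr}$ and Theorem \ref{thm:main}(b) with $r=\lceil p\rceil+2$. The tail bound is Markov's inequality
with $p=t$. \qed

\subsubsection{Proof of Proposition \ref{prop:gauss}.}\label{sec:gauss}

The chaos $F^g$ is a completely degenerate U-statistic in the independent sequences $(g_{i\alpha})_\alpha$,
$i\in V$. The substitution $\xi_{i\alpha}(X_i)\mapsto g_{i\alpha}$ is isometric on each $\cL_j$. It preserves
\eqref{eq:G}, because every variable occurs there in exactly two factors. Thus
$\kappa_{mr}(F)\le\kappa_{mr}(F^g)$. Since $(F^g)^\eps$ has the law of $F^g$, the first claim follows from
Lemma \ref{lem:kappamoment} with $p=r$.

For the converse we use the Fock space representation of Gaussian variables, as in \cite{BKNPW}. We may assume
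that $k\ge1$. Let $\sum_\alpha M_\alpha\,\xi_{\alpha_1}\otimes\dots\otimes\xi_{\alpha_k}$ be the expansion of the kernel,
and put $\Gamma=\sum_\alpha M_\alpha g^{(1)}_{\alpha_1}\cdots g^{(k)}_{\alpha_k}$, with independent standard Gaussian
sequences $g^{(j)}$. Color $V$ at random with $k$ colors. A given $k$-set receives all the colors with probability
$k!/k^k\ge e^{-k}$. Given the coloring, the sum of the terms of $F^g$ over such sets is distributed as $\Gamma$ times
the square root of the product of the class sizes. Hence
\begin{equation}\label{eq:color}
\|F^g\|_{L_r}\le e^k(|V|/k)^{k/2}\|\Gamma\|_{L_r}.
\end{equation}

Now fix disjoint sets $V_1,\dots,V_k\subseteq V$ of size $\nu=\lfloor|V|/k\rfloor\ge r$. A symmetric degenerate kernel
$\chi$ of $\ell\le\nu$ variables has two isometric realizations. One is an element of the $\ell$-th Wiener chaos of
$g^{(j)}$, and the other is $\binom\nu\ell^{-1/2}\sum_{S\subseteq V_j,|S|=\ell}\chi(X_S)$. Take kernels $\varphi$ and
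$\chi$ of $\ell$ and $\ell+1$ variables. The matrix element of multiplication by $g^{(j)}_\alpha$ between their first
realizations is $\sqrt{\ell+1}\,\langle\varphi\otimes\xi_\alpha,\chi\rangle$. The matrix element of multiplication by
$\sum_{i\in V_j}\xi_\alpha(X_i)$ between their second realizations is
\[
\binom\nu\ell^{-1/2}\binom\nu{\ell+1}^{-1/2}\binom\nu\ell(\nu-\ell)\,\langle\varphi\otimes\xi_\alpha,\chi\rangle
=\sqrt{\nu-\ell}\,\sqrt{\ell+1}\,\langle\varphi\otimes\xi_\alpha,\chi\rangle.
\]
For $\boldsymbol\ell=(\ell_1,\dots,\ell_k)$, let $\mathcal W_{\boldsymbol\ell}$ be the tensor product of $\mathbb C^d$ and
the Wiener chaoses of order $\ell_j$ in $g^{(j)}$. Multiplication by $\Gamma$ is a sum of $2^k$ operators, each of which
maps $\mathcal W_{\boldsymbol\ell}$ to some $\mathcal W_{\boldsymbol\ell'}$ with a fixed pattern of differences
$\ell_j'-\ell_j=\pm1$.

Suppose that all $\ell_j\le r/2$. Insert into \eqref{eq:G} the second realizations of elements of
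$\mathcal W_{\boldsymbol\ell'}$ and $\mathcal W_{\boldsymbol\ell}$. In a nonzero term, the $k$-set $A\cup B$ must meet each
$V_j$, so it meets each of them exactly once. The formulas above then show that a compression of one of the
operators defining $\kappa_{mr}(F)$ equals the $(\boldsymbol\ell',\boldsymbol\ell)$ block of $\Gamma$ multiplied by
$\prod_j(\nu-\min(\ell_j,\ell_j'))^{1/2}\ge(\nu/2)^{k/2}$. Consequently, on the span of these spaces
$\mathcal W_{\boldsymbol\ell}$, multiplication by $\Gamma$ has norm at most $K:=2^k(\nu/2)^{-k/2}\kappa_{mr}(F)$.

Let $t=\lceil r/2\rceil$. For a constant vector $v$, the functions $v,\Gamma v,\dots,\Gamma^{t-1}v$ lie in this span.
Summing $\|\Gamma^tv\|_{L_2}^2$ over an orthonormal basis of $\mathbb C^d$ gives $\E\tr\Gamma^{2t}\le dK^{2t}$. Hence
$\|\Gamma\|_{L_r}\le eK$. Since $\nu\ge|V|/(2k)$, the claim follows from \eqref{eq:color}. \qed

\subsection{Proof of Proposition \ref{prop:MW}.}\label{sec:MWproof}

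Here $H_{\{i,j\}}=2H_{ij}$. Let $|I|\le2r$. By \eqref{eq:crude}, we have $\kappa_{2r}(U_{I,2})\le Cr\sigma(U)$ and
$\kappa_{2r}(U_{I,1})\le Cr^{3/2}b_1$. The variable $b_1^2$ is distributed as
$4\max_i\|\sum_{j\ne i}\E_2\widetilde H_{ij}^2\|$, so $\|b_1\|_{L_p}\le2\Lambda_1$ by Jensen's inequality. For $k=0$,
the Cauchy--Schwarz inequality gives
\[
\|U_{I,0}\|\le\sum_{i\in I}\Big\|\sum_{j\in I\setminus\{i\}}H_{ij}(X_i,X_j)\Big\|
\le(2r)^{3/2}\max_i\Big\|\sum_{j\ne i}H_{ij}^2(X_i,X_j)\Big\|^{1/2}.
\]
The square of the last maximum is the norm of a U-statistic with values in $\ell_\infty^n(\Hd)$. By \eqref{eq:dec}
with $q=p/2$, the $L_p$ norm of the maximum is at most $C\Lambda_1$. This proves the first inequality.

For the second, note that $\|G^0_{2,0}(U)\|=\|G^0_{0,2}(U)\|=\|\E U^2\|^{1/2}=\sqrt2\,\Lambda_2$. Given unit vectors
$\phi,\psi\in\cL_1$, let $\Phi$ and $\Psi$ be the vectors in $\mathbb C^{nd}$ with blocks $\phi_i(X_i^{(1)})$ and
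$\psi_j(X_j^{(2)})$. Then
\[
|\langle\phi,G^0_{1,1}(U)\psi\rangle|=2|\E\,\Phi^*\widetilde G\Psi|
\le2\,\E\big(\Phi^*\,\E_2[\widetilde G\widetilde G^*]\,\Phi\big)^{1/2}
\le2\big(\E\|\E_2\widetilde G\widetilde G^*\|\big)^{1/2}\le2\Lambda_3.\qquad\qed
\]

\subsection{Calculations related to Examples \ref{ex:sharp} and \ref{ex:kernel}.}\label{sec:examples}

\emph{Example \ref{ex:sharp}.} Put $s'=\min(s,n)$ and let $|I|\le s$. Each diagonal entry of $U_{I,k}$ or $U'_{I,k}$
is a number of modulus at most $(s')^{m-k}$ times an elementary symmetric polynomial of degree $k$ in at most $n$
signs. Bounding $G^0_{a,b}$ by its Hilbert--Schmidt norm shows that such a polynomial has $\sigma\le(2n)^{k/2}$.
Since $\kappa_s=\kappa_{s'}$, \eqref{eq:growth} gives
\[
Z_s\le C^m\max_k(s')^{m-k/2}n^{k/2}\le C^m(ns')^{m/2}
\]
for both statistics. Conversely, in both cases $G^\ell_{0,m}$ has as a compression the inclusion matrix of
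$\ell$-sets in $(\ell+m)$-sets. This matrix has constant row sums and constant column sums, so its norm is
$\big(\binom{\ell+m}m\binom{n-\ell}m\big)^{1/2}$. The choice $\ell=\min(s,\lfloor n/2\rfloor)$ gives the matching lower
bound for $Z_s$.

By \eqref{eq:bonami}, $\|U\|_{L_p}\le(p-1)^{m/2}\binom nm^{1/2}\le(pn)^{m/2}$. Finally, $\|U'\|\le\binom nm$, with
equality if for some $j$ all the signs $\eps_{ij}$ equal $1$. This event has probability
$1-(1-2^{-n})^d\ge1-e^{-1}$.

\medskip\noindent
\emph{Example \ref{ex:kernel}, upper bound.} We apply Theorem \ref{thm:main}(a) and Proposition \ref{prop:gauss}, noting
that $r\le Cn$. For $k=0$ we have $\|U_{I,0}\|=\|U_{I\times I}\|$. For $k=1$, the chaos $U^g_{I,1}$ is the Hermitian
dilation of a matrix distributed as $R_I^{1/2}g$, where $g$ is a standard Gaussian $|I|\times(n-|I|)$ matrix. Its $L_r$
norm is at most $C\sqrt n\,\|R_I\|^{1/2}$.

For $k=2$ we have $\kappa_{2r}(U_{I,2})\le\kappa_{2r}(U)\le C\|U^g\|_{L_r}$. Expand $h$ in eigenfunctions of $\mathcal T$, with
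eigenvalues $\lambda=(\lambda_\alpha)$. Then $U^g$ is the off-diagonal part of
$M=\sum_\alpha\lambda_\alpha(g_\alpha g_\alpha^{\mathsf T}-\Id)$, where the $g_\alpha$ are independent standard Gaussian vectors
in $\mathbb R^n$. In particular, $\|U^g\|\le2\|M\|$. For a unit vector $v\in\mathbb R^n$, Bernstein's inequality gives
$|v^{\mathsf T}Mv|\le C(\sqrt t\,\|\lambda\|_2+t\|\lambda\|_\infty)$ with probability at least $1-2e^{-t}$. A union bound over
a $\frac14$-net of the sphere with at most $9^n$ points yields
$\|M\|_{L_r}\le C(\sqrt n\,\|\lambda\|_2+n\|\lambda\|_\infty)$. Here $\|\lambda\|_\infty=\|\mathcal T\|$ and
$\|\lambda\|_2^2=\E R_{\{1\}}$, so both terms are dominated by the right-hand side of \eqref{eq:kernel}.

\medskip\noindent
\emph{Example \ref{ex:kernel}, lower bound.} Clearly $\|U_{I\times I}\|\le\|U\|$. Split $[n]$ into sets $V_1,V_2$ of size
at least $n/3$, and let $B$ be the $V_1\times V_2$ block of $U$. Then $\E[BB^{\mathsf T}\mid X_{V_1}]=|V_2|R_{V_1}$, and
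Jensen's inequality gives
\[
\sqrt{n/3}\;\big\|\,\|R_{V_1}\|^{1/2}\big\|_{L_p}\le\|U\|_{L_p}.
\]
The same holds for $V_2$. Since $R_{[n]}$ is a Gram matrix, $\|R_I\|\le\|R_{V_1}\|+\|R_{V_2}\|$ for every $I$. This bounds the
second term of \eqref{eq:kernel}. Finally, $\|R_{V_1}\|$ is the norm of the operator
$\sum_{i\in V_1}h(X_i,\cdot)\otimes h(X_i,\cdot)$, whose mean is $|V_1|\mathcal T^2$. Hence
$\E\|R_{V_1}\|\ge(n/3)\|\mathcal T\|^2$, and $n\|\mathcal T\|\le3\|U\|_{L_p}$.

\end{document}
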